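\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{nota}{\medskip\noindent{\sc Notation}. }{\medskip}
\newenvironment{remks}{\medskip\noindent{\sc Remarks}. }{\medskip}
\newenvironment{ques}{\medskip\noindent{\sc Question}. }{\medskip}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\vo{{\mathsf o}}
\def\vm{{\mathsf m}}
\def\vs{{\mathsf s}}
\def\vf{{\mathsf f}}

\title[Periodic orbits of non-exact twist maps]{On bounded and periodic orbits of non-exact symplectic twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Must an area-preserving twist map of the cylinder that has a bounded orbit have a periodic orbit? For exact maps periodic orbits always exist. We show that for non-exact maps the answer depends on the rotation number $\omega$ of the bounded orbit:
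\begin{enumerate}
\item for Lebesgue almost every $\omega$, there is a $C^\infty$ twist map with a compact invariant set of rotation number $\omega$ and no periodic orbit;
\item for $\omega$ in an explicit dense $G_\delta$ set, no $C^2$ twist map has this property.
\end{enumerate}
The first result gives a smooth tilted Frenkel-Kontorova chain whose last pinned states are all incommensurate.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the periodic orbits of area-preserving twist maps of the cylinder $\T\times\R$. When such a map is exact, it has periodic orbits of every rational rotation number. Aubry and Le Daeron \cite{AL} and Mather \cite{Mat} added invariant sets of every irrational rotation number, and Katok \cite{Kat} obtained such sets as limits of periodic orbits.

A non-exact map pushes a non-zero area through every essential curve, and it may have no bounded orbit at all. Its orbits are the equilibria of a Frenkel-Kontorova chain pulled by a constant force. For each rotation number, equilibria exist up to a threshold called the depinning force (see \cite{BM,QW,WMWQ}). We study the following two problems:
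\begin{enumerate}
\item does a bounded orbit force a periodic orbit?
\item is the largest depinning force of a chain always attained at a rational rotation number?
\end{enumerate}
In the plane, Brouwer's theory answers the first question positively for every orientation preserving homeomorphism. On the cylinder an irrational rotation is a counterexample, but it has no twist. We will see that both answers are negative for smooth twist maps.

\begin{definition}
A {\em $C^k$ symplectic twist map} is a diffeomorphism of $\T\times\R$ with a lift $(x,y)\mapsto(x',y')$ given by
$$y=-\partial_1S(x,x'),\qquad y'=\partial_2S(x,x'),$$
where the {\em generating function} $S\in C^{k+1}(\R^2,\R)$ satisfies, for two constants $c>0$ and $\cF\in\R$,
$$\partial_{12}S\leq -c\qquad{\rm and}\qquad S(x+1,x'+1)=S(x,x')+\cF.$$
The number $\cF$ is the {\em flux}. The map is {\em exact} if $\cF=0$.
\end{definition}

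\begin{nota}
Let $(x_j,y_j)$ be an orbit of the lift.
\begin{itemize}
\item It is {\em bounded} if $\sup_{j\geq0}|y_j|<+\infty$;
\item its {\em rotation number} is $\lim_{j\to+\infty}x_j/j$, when this limit exists;
\item it is {\em periodic of type $(p,q)$}, with $p\in\Z$ and $q\geq 1$, if $x_{j+q}=x_j+p$ for every $j$. These are the lifts of the periodic orbits on the cylinder.
\end{itemize}
\end{nota}

\begin{theorem}\label{Taper}
Let $\omega$ be an irrational number whose partial quotients $(a_n)$ satisfy $\log a_n=o(n)$. There exists a $C^\infty$ symplectic twist map such that
\begin{itemize}
\item it has a non-empty compact invariant set;
\item each of its bounded orbits has rotation number $\omega$.
\end{itemize}
In particular, this map has no periodic orbit.
\end{theorem}

The hypothesis holds for all numbers of constant type and, by the Borel-Cantelli lemma, for Lebesgue almost every $\omega$.

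\begin{cor}\label{CFK}
Let $\omega$ be as in Theorem \ref{Taper}. There are a $C^\infty$ generating function $S_0$ with zero flux and a number $F_*>0$ such that the chain with energy $\sum_j\big(S_0(x_j,x_{j+1})+Fx_j\big)$ has
\begin{itemize}
\item no equilibrium with bounded spacings if $F>F_*$;
\item equilibria with bounded spacings if $F=F_*$, and all of them have rotation number $\omega$.
\end{itemize}
\end{cor}

Some arithmetic hypothesis is necessary, as our second theorem shows.

\begin{theorem}\label{TLiou}
Assume that a $C^2$ symplectic twist map has a bounded orbit with rotation number $\omega$. There exists $C>1$ such that the map has a periodic orbit of type $(p,q)$ whenever
$$|q\omega-p|<\exp(-C^q).$$
\end{theorem}

The numbers $\omega$ for which this inequality has a solution for every $C$ form a dense $G_\delta$ subset $\cL$ of $\R$, which contains the rationals.

\begin{cor}
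A $C^2$ symplectic twist map that has a bounded orbit with rotation number in $\cL$ has a periodic orbit.
\end{cor}

The first problem is the twist case of the local question behind the conservative Seifert conjecture: can an area-preserving map with flux trap an orbit without having a periodic orbit? We have not found the twist case stated in print. The closest constructions that we know are those of G.~Kuperberg \cite{Kup}, who built $C^1$ volume-preserving aperiodic flows in dimension three, and of Ginzburg and G\"urel \cite{GG}, who built a $C^2$ Hamiltonian on $\R^4$ with an aperiodic regular level. Both follow Schweitzer \cite{Sch} in starting from a Denjoy diffeomorphism of the circle. This limits their smoothness, and neither imposes a twist condition. Herman \cite{Her} embedded Denjoy diffeomorphisms in twist maps of class $C^{3-\varepsilon}$, but those maps are exact and so have periodic orbits.

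Our construction uses no invariant circle. We add to the map a force that is large and positive outside finitely many small arcs, so that bounded orbits have to travel along a graph with two cycles. We then refine the graph infinitely often, and each refinement destroys the two previous cycles.

\begin{remks}
\begin{itemize}
\item The limit is smooth because the twist of the return map to the arcs grows much faster than any power of the inverse of their length. A force that is small with all its derivatives can then change this return map completely.
\item We use several classical ideas: steep wells as in the anti-integrable limit \cite{AA}, renormalization by elimination of variables (see \cite{MK}), super-solutions of monotone recurrences \cite{Ang} and splitting of train tracks. Successive small perturbations that act on long returns also appear in Hall's smooth Denjoy example \cite{Hal}.
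\item The maps of Theorem \ref{Taper} cannot be generalized standard maps, see Proposition \ref{Pstandard}.
\item Theorems \ref{Taper} and \ref{TLiou} leave a set of rotation numbers undecided. This set is meager and has zero measure.
\end{itemize}
\end{remks}

We leave the following open.

\begin{ques}
For which $\omega$ exactly does the conclusion of Theorem \ref{Taper} hold? Can the map be real analytic?
\end{ques}

\subsection{Notations}
We write $\T=\R/\Z$ and identify functions on $\T$ with $1$-periodic functions on $\R$. We fix three smooth functions on $\R$:
\begin{itemize}
\item $\chi$ has values in $[0,1]$, equals $1$ on $[-\frac12,\frac12]$ and has its support in $(-\frac34,\frac34)$;
\item $\chi_1$ has values in $[0,1]$, equals $1$ on $[-\frac34,\frac34]$ and has its support in $(-1,1)$;
\item $\Theta$ is non-decreasing and constant near $-\infty$, with $\Theta(s)=s$ for $s\geq-1$ and $\Theta(s)\geq\max\{s,-2\}$ for all $s$.
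\end{itemize}
We denote by $C_m$ constants that depend only on the integer $m$.

\section{Basic facts about configurations}\label{sbasic}

\subsection{Equilibria and barriers}
A {\em configuration} is a sequence $x=(x_j)$ of real numbers indexed by $\Z$ or by $j\geq0$. We set
$$E_j(x)=\partial_2S(x_{j-1},x_j)+\partial_1S(x_j,x_{j+1}).$$

\begin{definition}
The configuration $x$ is an {\em equilibrium} if $E_j(x)=0$ for every $j$ at which $E_j$ is defined, and a {\em barrier} if $E_j(x)\leq0$ for every such $j$. It is {\em bounded} if $\sup_{j\geq0}|x_{j+1}-x_j|<+\infty$.
\end{definition}

The following facts come from the twist condition and the periodicity of the derivatives of $S$.
\begin{itemize}
\item The equilibria are the projections of the orbits, and bounded equilibria correspond to bounded orbits.
\item $E_j(x)$ is a decreasing function of $x_{j-1}$ and of $x_{j+1}$.
\item There is a constant $C$ such that $S(x,x')\geq \cF x+\frac c4(x'-x)^2-C$.
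\end{itemize}

\begin{lemma}\label{Lbarrier}
If $\cF=0$, there is a periodic equilibrium of every type. If $\cF>0$ and there is a periodic barrier of type $(p,q)$, there is a periodic equilibrium of type $(p,q)$.
\end{lemma}

\begin{proof}
On the configurations $z$ of type $(p,q)$, the partial derivatives of $W(z)=\sum_{j=0}^{q-1}S(z_j,z_{j+1})$ are the $E_j(z)$. If $\cF=0$, then $W$ is proper modulo integer translations and attains its minimum.

Let $\cF>0$ and let $x$ be the barrier. Then $W$ attains its minimum on $\{z\geq x\}$ at some $z$. If $z_j>x_j$, then $E_j(z)=0$. If $z_j=x_j$, minimality and monotonicity give $0\leq E_j(z)\leq E_j(x)\leq0$.
\end{proof}

\subsection{Generalized standard maps}

\begin{prop}\label{Pstandard}
If $S(x,x')=W(x'-x)+V(x)$ and there is a bounded orbit, then there is a fixed point.
\end{prop}

\begin{proof}
Along a bounded equilibrium, $V'(x_j)=W'(x_{j+1}-x_j)-W'(x_j-x_{j-1})$, so the sums $\sum_{j=1}^nV'(x_j)$ are bounded. The continuous periodic function $V'$ therefore has a zero, and the constant configuration at this zero is an equilibrium.
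\end{proof}

\section{Tracks}\label{strack}

This section contains the two finite-dimensional lemmas on which the construction rests.

\subsection{Tracks and the reduced track}

\begin{definition}
A {\em track} is a finite directed graph made of a path $\vm_-\to\vo\to\vm_+$ and of two {\em branches} from $\vm_+$ to $\vm_-$, called {\em slow} and {\em fast}. The interiors of the branches are disjoint from each other and from the path, and each has at least three vertices.
\begin{itemize}
\item The first edge of the fast branch is the {\em high exit}. The last edge of the slow branch is the {\em high entry}.
\item The {\em active} vertices are $\vo$, the first and last interior vertices $\vs_1,\vs_2$ of the slow branch, and the first and last interior vertices $\vf_1,\vf_2$ of the fast branch. The other vertices are {\em passive}.
\end{itemize}
\end{definition}

If we forget the passive vertices, we obtain the {\em reduced track} $\cR$. It is the union of the slow cycle $\vo\to\vs_1\to\vs_2\to\vo$ and the fast cycle $\vo\to\vf_1\to\vf_2\to\vo$.

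\begin{nota}
\begin{itemize}
\item For a path $(z_j)$ in a track, we set $\iota_j=1$ if $z_j\to z_{j+1}$ is the high exit or $z_{j-1}\to z_j$ is the high entry, and $\iota_j=0$ otherwise. For real numbers $(\xi_j)$ we set
$$N_j(\xi)=\xi_{j-1}+\xi_{j+1}+90\,\iota_j.$$
\item We define two functions on the vertices of $\cR$ by
$$\lambda^+(\vf_1)=\lambda^-(\vs_2)=45,\qquad \lambda^+(\vs_1)=\lambda^-(\vf_2)=-45,$$
all their other values being $0$. For a path $(w_i)$ in $\cR$ and real numbers $(t_i)$ we set
$$T_i(t)=t_{i-1}+\lambda^-(w_{i-1})+t_{i+1}+\lambda^+(w_{i+1}).$$
\end{itemize}
\end{nota}

Note that $|T_i(t)|\leq92$ if all the $t_i$ are in $[-1,1]$, and that $T_i(0)=0$ along the slow cycle.

\subsection{Elimination of the passive vertices}

\begin{lemma}\label{Lelim}
Let $\cG$ be a track, and let $K\geq10^3$ be at least its number of vertices. There are smooth functions $G_z:[-1,1]\to[-2,K]$, one for each vertex, with $\|G_z\|_{C^m}\leq C_mK^{m+1}$ and the following properties. Let $(z_j)$ be a path in $\cG$ and let $(j_i)$ be the times at which it visits active vertices.
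\begin{enumerate}
\item Assume that $\xi_j\in[-1,1]$ and $N_j(\xi)\geq G_{z_j}(\xi_j)+e_j$, where $e_j=0$ when $z_j$ is passive. Then $t_i=\xi_{j_i}$ satisfies $T_i(t)\geq Ke_{j_i}$.
\item If the path is bi-infinite, any values $\xi_{j_i}=t_i\in[-\frac12,\frac12]$ extend to a sequence $\xi_j\in[-\frac12,\frac12]$ such that $N_j(\xi)-G_{z_j}(\xi_j)$ equals $T_i(t)/K$ for $j=j_i$ and vanishes at the other times.
\end{enumerate}
\end{lemma}

\begin{proof}
The passive vertices form four blocks: $\{\vm_-\}$, $\{\vm_+\}$ and the middle parts of the two branches. Define polynomials by $U_0=1$, $U_1=\mu$ and $U_{n+1}=\mu U_n-U_{n-1}$. For a block with $n$ vertices we have $U_n(2)=n+1\leq K\leq U_n(K)$. We choose $\mu\in[2,K]$ with $U_n(\mu)=K$, and we put $\theta=U_{n-1}(\mu)/K\in(0,1)$. For $z$ in the block we set
$$G_z(\xi)=\Theta(\mu\xi).$$
An active vertex $z$ lies between two blocks, with numbers $\theta_-$ and $\theta_+$. We set
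$$G_z(\xi)=(\theta_-+\theta_+)\xi+\frac{c_z}K,\qquad c_\vo=c_{\vf_1}=c_{\vs_2}=90,\quad c_{\vs_1}=c_{\vf_2}=0.$$
The stated bounds are clear.

Consider a passage through a block at the times $1,\dots,n$, and let $\bar\xi$ solve
$$\bar\xi_{j-1}+\bar\xi_{j+1}+90\,\iota_j=\mu\bar\xi_j\quad(1\leq j\leq n),\qquad \bar\xi_0=\xi_0,\quad\bar\xi_{n+1}=\xi_{n+1}.$$
Since $\iota_j$ can be non-zero only at $\vm_\pm$, where $n=1$, we have
\begin{equation}\label{Eblock}
\bar\xi_1=\theta\xi_0+\frac{\xi_{n+1}+90\,\iota_1}K,\qquad \bar\xi_n=\theta\xi_{n+1}+\frac{\xi_0+90\,\iota_n}K.
\end{equation}
We do this for every passage. At $\vo$, the sum of the two terms $90\,\iota$ minus $c_\vo$ is $\lambda^-(w_{i-1})+\lambda^+(w_{i+1})$, where $w_i=z_{j_i}$. At the other active vertices the terms $90\,\iota$ add up to $c_z$. Hence
\begin{equation}\label{Eactive}
N_{j_i}(\bar\xi)=G_{z_{j_i}}(t_i)+T_i(t)/K.
\end{equation}

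In case (1), the difference $v=\xi-\bar\xi$ satisfies $v_{j-1}+v_{j+1}\geq\mu v_j$ in each block and vanishes at both ends. As $\mu\geq2$, the maximum principle gives $v\leq0$. So $N_{j_i}(\xi)\leq N_{j_i}(\bar\xi)$, and \eqref{Eactive} gives the result.

In case (2) we take $\xi=\bar\xi$. The bound $|\xi_j|\leq\frac12$ comes from the maximum principle if the $\iota_j$ of the passage vanish, and from \eqref{Eblock} otherwise. At a passive time we then have $\mu\xi_j=N_j(\xi)\geq-1$, so that $G_{z_j}(\xi_j)=\mu\xi_j$.
\end{proof}

\subsection{Splitting of the reduced track}

\begin{lemma}\label{Lsplit}
Let $k_1,k_2\geq2$ be coprime, $k=k_1+k_2$ and $u=3^{5-3k}$. There are a track $\cG$ with fewer than $3k$ vertices, a graph morphism $\pi:\cG\to\cR$, and numbers
$$\tau_z\in u\Z\cap[0,\tfrac14],\qquad L_z\in u\Z\cap[-91,91]$$
such that $z\mapsto(\pi(z),\tau_z)$ is injective and the following holds.
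\begin{enumerate}
\item Along every path $(z_j)$ of $\cG$, the sequence $\tau=(\tau_{z_j})$ satisfies $T_j(\tau)=L_{z_j}+9u\,\iota_j$.
\item Let $(z_j)_{j\geq0}$ be vertices such that $(\pi(z_j))$ is a path and $T_j(\tau)\geq L_{z_j}$ for all $j\geq1$. Then $(z_j)$ is a path of $\cG$ from some time on.
\item The slow cycle of $\cG$ covers the slow and fast cycles of $\cR$ respectively $l_1$ and $l_2$ times, and its fast cycle covers them $k_1-l_1$ and $k_2-l_2$ times, where
$$l_1k_2-l_2k_1=1,\qquad 0<l_1<k_1,\quad 0<l_2<k_2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: a cycle with $3k$ points.} We take three ordered {\em layers} $\{h\}\times\{1,\dots,k\}$, $h=0,1,2$. Layer $0$ lies over $\vo$. The point $(1,i)$ lies over $\vs_1$ if $i\leq k_1$ and over $\vf_1$ otherwise. The point $(2,i)$ lies over $\vf_2$ if $i\leq k_2$ and over $\vs_2$ otherwise. The map
$$\sigma(0,i)=(1,i),\qquad\sigma(1,i)=(2,i+k_2\bmod k),\qquad\sigma(2,i)=(0,i)$$
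is a cyclic permutation that follows the edges of $\cR$.

A {\em gap} is a pair of consecutive points in a layer. Two gaps are {\em outer}: the one between $\vf_2$ and $\vs_2$, and the one between $\vs_1$ and $\vf_1$. The others are {\em inner}. The map $\sigma$ sends every gap, except the second outer one, to a gap. As $k_2$ generates $\Z/k\Z$, the $3k-3$ gaps form one chain from the first outer gap to the second. We number this chain $(\gamma_n)_{-n_-\leq n\leq n_+}$, with $\sigma\gamma_n=\gamma_{n+1}$ and
$$n_-+n_+=3k-4,\qquad n_+-n_-\in\{0,1\}.$$
Since $k\geq5$, we have $n_-\geq5$. Two gaps are in the same layer if and only if their indices are congruent modulo $3$.

We give the inner gaps the widths
$$w_n=0\quad{\rm if}\ |n|\leq1,\qquad w_n=3^{|n|}u\quad{\rm otherwise}.$$
Summing a geometric series, we see that for every $\nu\geq1$
\begin{equation}\label{Esum}
\begin{array}{c}
\text{the inner gaps of one layer with $|n|<\nu$}\\
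\text{have total width less than $3^\nu u$.}
\end{array}
\end{equation}
Over each vertex of $\cR$ we put the lowest point at $\tau=0$ and space the other points by these widths. Then $0\leq\tau\leq3^{n_+}u<\frac14$. We set $X^\pm=\tau+\lambda^\pm\circ\pi$. We measure the width of $\gamma_{-n_-}$ with $X^-$ and that of $\gamma_{n_+}$ with $X^+$. Both are larger than $89$.

{\bf Step 2: the track.} We identify the two ends of each of $\gamma_{-1},\gamma_0,\gamma_1$, and call the resulting vertices $\vm_-,\vo,\vm_+$. With the edges $z\to\sigma z$, this is the graph $\cG$. Its slow cycle is the arc of the $\sigma$-orbit that goes from the lower end of $\gamma_0$ to its upper end. Thus the high exit leads to the upper end of $\gamma_2$, and the high entry comes from the upper end of $\gamma_{-2}$.

A turn over the slow cycle of $\cR$ changes the index $i$ by $k_2$, and a turn over the fast cycle changes it by $-k_1$. So $l_1k_2-l_2k_1=1$. As $k_1,k_2\geq2$, this excludes $l_1\in\{0,k_1\}$ and $l_2\in\{0,k_2\}$. We have proved (3). Both cycles of $\cG$ then have at least six vertices, so $\cG$ is a track.

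From now on we represent each vertex by its lowest point, and we set
$$L_z=X^-(\sigma^{-1}z)+X^+(\sigma z).$$
For a pair $(z,z')$ that lies over an edge of $\cR$, we define
$$d^+(z,z')=X^+(z')-X^+(\sigma z),\qquad d^-(z,z')=X^-(\sigma^{-1}z')-X^-(z).$$
With $d^\pm_j=d^\pm(z_j,z_{j+1})$, we have
\begin{equation}\label{Edisc}
T_j(\tau)-L_{z_j}=d^+_j-d^-_{j-1}.
\end{equation}
Let $J$ be the set of the indices of the gaps between $z$ and $\sigma^{-1}z'$. It does not contain $n_+$, because the pair lies over an edge. So the gaps between $\sigma z$ and $z'$ have the indices $J+1$, and with one common sign
$$d^-=\pm\sum_{n\in J}w_n,\qquad d^+=\pm\sum_{n\in J}w_{n+1}.$$
The pair is an edge of $\cG$ if and only if $d^-=0$ or $d^+=0$. We have $(d^-,d^+)=(0,9u)$ for the high exit, $(-9u,0)$ for the high entry and $(0,0)$ for the other edges. With \eqref{Edisc}, this proves (1).

{\bf Step 3: proof of (2).} A pair that is not an edge is called {\em upper} if $d^\pm>0$ and {\em lower} if $d^\pm<0$. Our hypothesis is $d^+_j\geq d^-_{j-1}$.

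{\em An upper pair is followed by an upper pair.} Indeed, if $d^-_{j-1}>0$ then $d^+_j>0$, and the only other possibility is the high exit. In that case $z_{j-1}$ is in the layer of $\gamma_0$, where the non-zero widths are at least $27u$. This contradicts $d^+_j=9u$. In the same way, {\em a lower pair is preceded by a lower pair}: after the high entry, $z_{j+1}$ is in the layer of $\gamma_0$, so $d_j^+<0$ would imply $d_j^+\leq-27u<d^-_{j-1}$.

It is therefore enough to bound the length of a run of upper pairs and of a run of lower pairs. There is then no upper pair, and the lower pairs form a finite initial segment.

Consider a run of upper pairs, with sets $J_j$. Except possibly at the end of the run, $n_+-1\notin J_j$. Otherwise $d^-_j\geq3^{n_+-1}u$, while $d^+_{j+1}$ is a sum of widths of inner gaps of layer $2$. These have $|n|<n_+-1$, and \eqref{Esum} gives a contradiction. So $d^+_j$ involves only inner gaps.

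Let $\nu_j=\max_{n\in J_j}|n|\geq2$. Since $d^+_j\geq d^-_{j-1}\geq3^{\nu_{j-1}}u$, \eqref{Esum} shows that $J_j$ contains some $n$ with $|n+1|\geq\nu_{j-1}$. One time out of three we have $J_j\subset3\Z$, say with $\nu_j=3l$. The next three sets lie in $3\Z+1$, $3\Z+2$ and $3\Z$, and we get successively
$$\nu_{j+1}\geq3l+1,\qquad\nu_{j+2}\geq3l+2,\qquad\nu_{j+3}\geq3l+3.$$
As $\nu_j\leq n_+$, the length of the run is bounded.

In a run of lower pairs we have $|d^-_{j-1}|\geq|d^+_j|$. Except possibly at the beginning, $-n_-\notin J_j$. Otherwise $|d^+_j|\geq3^{n_--1}u$, while $|d^-_{j-1}|$ is a sum of widths of inner gaps of layer $1$, which have $|n|<n_--1$. The previous argument now applies to the sets $-(J_j+1)$, with $j$ decreasing.
\end{proof}

\section{Traps}\label{strap}

\subsection{Definition}
Let $h$ be a smooth generating function with zero flux. For a continuous function $\varphi$ on $\T$, we use the words {\em $\varphi$-equilibrium} and {\em $\varphi$-barrier} for the function $h(x,x')+\int_0^x\varphi$. If we set
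$$D_j(x)=-\partial_1h(x_j,x_{j+1})-\partial_2h(x_{j-1},x_j),$$
the two conditions are $D_j(x)=\varphi(x_j)$ and $D_j(x)\geq\varphi(x_j)$.

We consider the following data:
\begin{itemize}
\item a {\em size} $\varepsilon\in(0,1)$ and a {\em coupling} $\kappa\in(0,1)$;
\item five disjoint arcs $I_w=x_w+[-\varepsilon,\varepsilon]$ of $\T$, indexed by the vertices of $\cR$;
\item for each edge $e$ of $\cR$, a real number $p_e$ and an integer $q_e\geq1$.
\end{itemize}
The sums of the vectors $(p_e,q_e)$ along the slow and fast cycles are called the two {\em types}. A configuration $x$ {\em follows} these data if there are times $j_0<j_1<\dots$, a path $(w_i)_{i\geq0}$ in $\cR$ and numbers $t_i\in[-\frac34,\frac34]$ such that $x_{j_i}=x_{w_i}+\varepsilon t_i$ modulo $1$ and
$$(x_{j_{i+1}}-\varepsilon t_{i+1},\,j_{i+1})-(x_{j_i}-\varepsilon t_i,\,j_i)=(p_e,q_e)\qquad{\rm for}\quad e=(w_i\to w_{i+1}).$$
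A continuous function $\psi$ on $\T$ is {\em admissible} if it vanishes outside the five arcs and $\psi\geq-100\kappa\varepsilon$.

\begin{definition}
The data form a {\em trap} for $\varphi$ if, for every admissible $\psi$:
\begin{itemize}
\item[(T1)] every bounded $(\varphi+\psi)$-barrier follows the data, with $\kappa\varepsilon\,T_i(t)\geq\psi(x_{j_i})$ for $i\geq1$;
\item[(T2)] if a bi-infinite path $(w_i)$ and numbers $t_i\in[-\frac12,\frac12]$ satisfy $\kappa\varepsilon\,T_i(t)=\psi(x_{w_i}+\varepsilon t_i)$ for all $i$, then there is a $(\varphi+\psi)$-equilibrium $(x_j)_{j\in\Z}$ with $|x_{j+1}-x_j|\leq2$.
\end{itemize}
\end{definition}

\subsection{A first trap}
This is the only place where the choice of $h$ matters.

\begin{prop}\label{Pfirst}
Let $0<p/q<p'/q'<1$, with $p'q-pq'=1$ and $q,q'\geq6$. There are a smooth generating function $h$ with zero flux and a function $\varphi_0\in C^\infty(\T)$ that has a trap with types $(p,q)$ and $(p',q')$.
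\end{prop}

\begin{proof}
{\bf Step 1: a track on the circle.} Let $P=p+p'$, $Q=q+q'$ and $g=1/(Q-3)$. We define $X:\Z\to g\Z$ by $X(0)=0$ and
$$X(i+1)-X(i)=\begin{cases}0&{\rm if}\ i\equiv0,P,2P\pmod Q,\\ g&{\rm otherwise}.\end{cases}$$
Then $X(i+Q)=X(i)+1$. We call {\em edges} the pairs $(X(i),X(i+P))$. An edge $(z,z')$ satisfies $0\leq z'-z\leq1$.

We have $qP=pQ+1$ and $q'P=p'Q-1$. So, modulo $1$, the edges form a track $\cG$ with $\vm_-=X(0)$, $\vo=X(P)$ and $\vm_+=X(2P)$. Its slow cycle has length $q$ and displacement $p$, and its fast cycle has length $q'$ and displacement $p'$. The high exit leads to the larger of the two successors of $\vm_+$, and the high entry comes from the larger of the two predecessors of $\vm_-$.

A pair $(z,z')\in(g\Z)^2$ that is not an edge is {\em upper} if $z'$ is larger than the successors of $z$, or equivalently if $z$ is smaller than the predecessors of $z'$. Otherwise it is {\em lower}. We define $d^\pm(z,z')\in g\Z$ as follows:
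\begin{itemize}
\item $(d^-,d^+)$ is $(0,g)$ on the high exit, $(-g,0)$ on the high entry and $(0,0)$ on the other edges;
\item on upper pairs, $d^+=z'-z+2$ and $d^-=d^++g$, so that $d^\pm>2$;
\item on lower pairs, $d^+=z'-z-2$ and $d^-=d^++g$, so that $d^\pm\leq-1$.
\end{itemize}
The increments
\begin{equation}\label{Eincr}
d^+(z,z'+g)-d^+(z,z')\qquad{\rm and}\qquad d^-(z,z')-d^-(z+g,z')
\end{equation}
are at least $g$, and they equal $g$ when $|z'-z|>2$.

{\bf Step 2: the function $h$.} Let $r=g/90$. We construct a smooth function $\beta\geq1$ on $\R^2$, invariant by the translation $(1,1)$, whose integrals on $\{z\}\times[z',z'+g]$ and on $[z,z+g]\times\{z'\}$ are the two numbers \eqref{Eincr}. For this we add to the constant $1$ one non-negative bump per segment. The bump is the product of a function supported in the middle third of the segment and of $\chi(\delta/2r)$, where $\delta$ is the transverse coordinate. These bumps have disjoint supports, and $\beta=1$ outside a band around the diagonal. We set
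$$h(x,x')=\int_x^{x'}\!\!\int_x^t\beta(s,t)\,ds\,dt.$$
Then
$$-\partial_1h(x,x')=\int_x^{x'}\beta(x,t)\,dt,\qquad\partial_2h(x,x')=\int_x^{x'}\beta(s,x')\,ds.$$
So $\partial_{12}h=-\beta\leq-1$, the flux is zero, and $\partial_1h+\partial_2h$ is bounded. There are $1$-periodic functions $\alpha^\pm$ on $g\Z$ such that, for $|\xi|,|\xi'|\leq1$,
\begin{equation}\label{Emom}
\begin{split}
-\partial_1h(z+r\xi,z'+r\xi')&=d^+(z,z')+\alpha^+(z)+r(\xi'-\xi),\\
\partial_2h(z+r\xi,z'+r\xi')&=d^-(z,z')+\alpha^-(z')+r(\xi'-\xi).
\end{split}
\end{equation}

{\bf Step 3: the force.} We apply Lemma \ref{Lelim} to $\cG$ with $K=\max\{Q,10^3\}$. For $z\in g\Z$ and $|\xi|\leq1$ we set
$$\varphi_0(z+r\xi)=\chi(\xi)\big[\alpha^+(z)-\alpha^-(z)-2r\xi+rG_z(\xi)\big]+(1-\chi(\xi))H,$$
and $\varphi_0=H$ elsewhere. The constant $H$ is larger than all the values of the bracket and will be fixed below. The arcs of the trap are the $z+[-r,r]$ with $z$ active. We take $\varepsilon=r$ and $\kappa=1/K$. The vector $(p_e,q_e)$ is the displacement and the length of the path of $\cG$ that corresponds to $e$.

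Let $\psi$ be admissible, so that $\psi\geq-r$, and let $x$ be a bounded $(\varphi_0+\psi)$-barrier. We call $j$ {\em good} if $x_j=z_j+r\xi_j$ with $z_j\in g\Z$ and $|\xi_j|<\frac34$. If $j-1$, $j$ and $j+1$ are good, \eqref{Emom} gives
\begin{equation}\label{Ebase}
d^+_j-d^-_{j-1}+r(\xi_{j-1}+\xi_{j+1})\geq rG_{z_j}(\xi_j)+\psi(x_j),
\end{equation}
where $d^\pm_j=d^\pm(z_j,z_{j+1})$. Hence $d^+_j-d^-_{j-1}\geq-5r>-g$, and so $d^+_j\geq d^-_{j-1}$.

Let $\ell_j=0$ if $(z_j,z_{j+1})$ is an edge and $\ell_j=d^-_j$ otherwise. The last inequality shows that an upper pair is not followed by an edge, and that an edge is not followed by a lower pair. We deduce that
\begin{equation}\label{ELyap}
\ell_j\geq\ell_{j-1},\qquad{\rm and}\qquad\ell_j\geq\ell_{j-1}+g\ \text{ if $(z_j,z_{j+1})$ is not an edge}.
\end{equation}

Let us prove that all large $j$ are good. The sequence $y_j=\partial_2h(x_{j-1},x_j)$ is bounded for $j\geq1$, and
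$$y_{j+1}-y_j=D_j(x)+(\partial_1h+\partial_2h)(x_j,x_{j+1}).$$
So there is a constant $C$, independent of $H$, $\psi$ and $x$, such that
\begin{itemize}
\item $y_{j+1}-y_j\geq-C$ for every $j$;
\item $y_{j+1}-y_j\geq H-C$ if $j$ is not good;
\item $|y_{j+1}-\ell_j|\leq C$ if $j$ and $j+1$ are good.
\end{itemize}
If $j<j'$ are two successive indices that are not good, these estimates and \eqref{ELyap} give $y_{j'}\geq y_j+H-5C$. We fix $H>5C$. Then only finitely many positive indices are not good.

As $(\ell_j)$ is bounded, \eqref{ELyap} shows that $(z_j)$ is eventually a path of $\cG$. Inequality \eqref{Ebase} then reads $N_j(\xi)\geq G_{z_j}(\xi_j)+\psi(x_j)/r$, and Lemma \ref{Lelim}(1) gives (T1).

For (T2), we take the sequence $\xi$ of Lemma \ref{Lelim}(2) and lift the path to $g\Z$. Since $\chi(\xi_j)=1$, the configuration $x_j=z_j+r\xi_j$ is an equilibrium by \eqref{Emom}. Its spacings are at most $1+r$ in absolute value.
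\end{proof}

\subsection{Refinement of a trap}

\begin{prop}\label{Pstep}
Assume that $\varphi$ has a trap with size $\varepsilon$, coupling $\kappa$ and types $A,B$. Let $k_1,k_2,k,u,l_1,l_2$ be as in Lemma \ref{Lsplit}, and let $r=u/10$ and $K\geq\max\{3k,10^3\}$. There is a smooth admissible function $\psi_0\geq-92\kappa\varepsilon$ such that
\begin{equation}\label{Enorm}
\|\psi_0\|_{C^m}\leq C_m\,\kappa\,K^{m+1}(\varepsilon r)^{-m}\qquad\text{for every }m,
\end{equation}
and such that $\varphi+\psi_0$ has a trap with size $\varepsilon r$, coupling $\kappa/K$ and types
$$l_1A+l_2B,\qquad(k_1-l_1)A+(k_2-l_2)B.$$
The arcs of the new trap are contained in those of the old one.
\end{prop}

\begin{proof}
We take $\cG,\pi,\tau_z,L_z$ from Lemma \ref{Lsplit} and then the $G_z$ from Lemma \ref{Lelim}. The arcs
$$I'_z=x_{\pi(z)}+\varepsilon\tau_z+[-\varepsilon r,\varepsilon r]\subset I_{\pi(z)}$$
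are disjoint. Writing $\xi_z=(t-\tau_z)/r$, we define for $t\in[-1,1]$
$$\Psi_w(t)=\sum_{\pi(z)=w}\chi(\xi_z)\big(L_z+rG_z(\xi_z)\big)+\Big(1-\sum_{\pi(z)=w}\chi(\xi_z)\Big)K\chi_1(t).$$
We set $\psi_0(x_w+\varepsilon t)=\kappa\varepsilon\,\Psi_w(t)$, and $\psi_0=0$ outside the arcs $I_w$. This function is smooth and satisfies \eqref{Enorm}. We have $-92\leq L_z+rG_z\leq K$. So $\psi_0\geq-92\kappa\varepsilon$, and $\Psi_{\pi(z)}(t)\geq L_z+rG_z(\xi_z)$ when $|\xi_z|\leq1$.

The arcs of the new trap are the $I'_z$ with $z$ active. To an edge $z\to z'$ of $\cG$ lying over $e$ we attach the vector $(p_e+\varepsilon\tau_{z'}-\varepsilon\tau_z,\,q_e)$, and we add these vectors between successive active vertices. Lemma \ref{Lsplit}(3) gives the types.

Let $\psi$ be admissible for the new data. Then $\psi\geq-r\kappa\varepsilon$, so $\psi_0+\psi$ is admissible for the old trap. A bounded $(\varphi+\psi_0+\psi)$-barrier $x$ thus follows the old trap, with
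$$T_i(t)\geq\Psi_{w_i}(t_i)+\frac{\psi(x_{j_i})}{\kappa\varepsilon}.$$
We have $|t_i|\leq\frac34$ and $T_i(t)\leq92<K-r$. This forces $t_i=\tau_{z_i}+r\xi_i$, with $\pi(z_i)=w_i$ and $|\xi_i|<\frac34$, for $i\geq1$. For $i\geq2$ we obtain
\begin{equation}\label{Estep}
T_i(\tau)-L_{z_i}+r(\xi_{i-1}+\xi_{i+1})\geq rG_{z_i}(\xi_i)+\frac{\psi(x_{j_i})}{\kappa\varepsilon}.
\end{equation}
Hence $T_i(\tau)-L_{z_i}\geq-5r>-u$. This number belongs to $u\Z$, so it is non-negative. By Lemma \ref{Lsplit}(2), the sequence $(z_i)$ is eventually a path of $\cG$. Since $9u=90r$, Lemma \ref{Lsplit}(1) turns \eqref{Estep} into
$$N_i(\xi)\geq G_{z_i}(\xi_i)+\frac{\psi(x_{j_i})}{\kappa\varepsilon r}.$$
The last term vanishes when $z_i$ is passive, and Lemma \ref{Lelim}(1) gives (T1) for the new data.

Assume now the hypothesis of (T2) for the new data. Lemma \ref{Lelim}(2) gives a path $(z_i)$ of $\cG$ and numbers $|\xi_i|\leq\frac12$. The numbers $t_i=\tau_{z_i}+r\xi_i$ lie in $[-\frac12,\frac12]$ and satisfy
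$$\kappa\varepsilon\,T_i(t)=\kappa\varepsilon\big(L_{z_i}+rN_i(\xi)\big)=(\psi_0+\psi)(x_{\pi(z_i)}+\varepsilon t_i).$$
Property (T2) of the old trap provides the required equilibrium.
\end{proof}

\section{Proof of the absence of periodic orbits}

\subsection{Proof of Theorem \ref{Taper}}
Changing the lift, we may assume that $\omega\in(0,1)$. We choose two consecutive convergents of $\omega$ with denominators at least $6$. Proposition \ref{Pfirst} gives $h$, $\varphi_0$ and a trap whose types $A_0,B_0$ correspond to these convergents. We will apply Proposition \ref{Pstep} infinitely often.

{\bf Choice of the splittings.} Assume that the types of the $n$-th trap form a basis of $\Z^2$ and that $(\omega,1)=aA_n+bB_n$ with $a,b>0$. The ratio $a/b$ is irrational.
\begin{itemize}
\item If $a>b$, let $i=\lfloor a/b\rfloor$ and $(k_1,k_2)=(2i+1,2)$. The new types are $(i+1)A_n+B_n$ and $iA_n+B_n$.
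\item If $a<b$, let $i=\lfloor b/a\rfloor$ and $(k_1,k_2)=(2,2i+1)$. The new types are $A_n+iB_n$ and $A_n+(i+1)B_n$.
\end{itemize}
In both cases the new types satisfy the same assumption. With $A_n=(p_n,q_n)$ and $B_n=(p'_n,q'_n)$, the intervals $[p_n/q_n,p'_n/q'_n]$ contain $\omega$, and their lengths $1/(q_nq'_n)$ tend to $0$.

One splitting performs $i$ steps of the subtractive Euclidean algorithm on one side and then one step on the other side. The lengths of the maximal runs of steps on one side are the partial quotients of $\omega$. So the integer $i$ used at stage $n$ is at most $\max\{a_l\,;\,l\leq2n+n_0\}$, for a fixed $n_0$. If $k(n)=2i+3$ is the value of $k$ at stage $n$, we get $\log k(n)=o(n)$.

{\bf Choice of the couplings.} The sequence $\log\big((n+1)k(n)\big)$ has a concave non-decreasing majorant that is $o(n)$. We denote it by $\log\Lambda_n$. Then $\Lambda_{n+1}/\Lambda_n\to1$ and $\Lambda_n\geq(n+1)k(n)$. The sum $\Sigma_n=\Lambda_0+\dots+\Lambda_{n-1}$ therefore satisfies
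\begin{equation}\label{Egrowth}
\Sigma_n\geq n,\qquad\Lambda_n=o(\Sigma_n),\qquad k(0)+\dots+k(n)=o(\Sigma_n).
\end{equation}
At stage $n$ we take $K=10^3e^{\Lambda_n}\geq3k(n)$. We obtain $\varphi_{n+1}=\varphi_n+\psi_n$ and a trap for $\varphi_{n+1}$. The size $\varepsilon_n$ and the coupling $\kappa_n$ of the $n$-th trap satisfy
$$\kappa_n\leq e^{-\Sigma_n},\qquad|\log\varepsilon_{n+1}|=O\big(k(0)+\dots+k(n)\big).$$
By \eqref{Enorm} and \eqref{Egrowth}, for each fixed $m$,
$$\|\psi_n\|_{C^m}\leq\exp\big(-\Sigma_n+o(\Sigma_n)\big).$$
Hence $(\varphi_n)$ converges in the $C^\infty$ topology to a function $\varphi$. Our map is the one generated by
$$S(x,x')=h(x,x')+\int_0^x\varphi.$$

{\bf Rotation numbers.} The function $\varphi-\varphi_n$ vanishes outside the arcs of the $n$-th trap, and
$$\varphi-\varphi_n\geq-92\kappa_n\varepsilon_n\,(1+10^{-3}+10^{-6}+\dots)\geq-100\kappa_n\varepsilon_n.$$
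So it is admissible. By (T1), a bounded $\varphi$-equilibrium $x$ follows the $n$-th trap. All the limit points of $x_j/j$ as $j\to+\infty$ then lie in $[p_n/q_n,p'_n/q'_n]$. This holds for every $n$, so $x$ has rotation number $\omega$.

{\bf Existence of a compact invariant set.} We apply (T2) for the $n$-th trap to $\psi=0$, to the slow cycle and to $t=0$. We get a $\varphi_n$-equilibrium $x^n$ with $|x^n_{j+1}-x^n_j|\leq2$ for all $j\in\Z$, and we may assume $x^n_0\in[0,1]$. A subsequence converges pointwise to a $\varphi$-equilibrium with the same bound. The closure of the corresponding orbit in $\T\times\R$ is compact and invariant. \qed

\subsection{Proof of Corollary \ref{CFK}}
Let $F_*=\int_0^1\varphi$ and $S_0(x,x')=S(x,x')-F_*x$. The equilibria of the chain with force $F$ are the $(\varphi+F-F_*)$-equilibria. The case $F=F_*$ is Theorem \ref{Taper}.

Let $F>F_*$, and choose $n$ with $200\kappa_n\varepsilon_n\leq F-F_*$. We define $\tilde\psi(x_w+\varepsilon_nt)=200\kappa_n\varepsilon_n\chi_1(t)$ on the arcs of the $n$-th trap, and $\tilde\psi=0$ elsewhere. Then $\psi=\varphi-\varphi_n+\tilde\psi$ is admissible, and an equilibrium for the force $F$ is a $(\varphi_n+\psi)$-barrier. If it were bounded, (T1) would give $T_i(t)\geq100$, which is impossible.

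Finally, for $F=0$ there are periodic equilibria by Lemma \ref{Lbarrier}. There are none for $F\geq F_*$, so $F_*>0$. \qed

\section{Proof of the existence of periodic orbits}

We prove Theorem \ref{TLiou}. The case $\cF=0$ is contained in Lemma \ref{Lbarrier}. Replacing $S$ by $S(-x,-x')$ changes the signs of $\cF$ and $\omega$, so we assume $\cF>0$.

Let $x$ be a bounded equilibrium with rotation number $\omega$. We fix $(p,q)$ with $|q\omega-p|\leq1$ and assume that there is no periodic equilibrium of this type. By Lemma \ref{Lbarrier}, there is no periodic barrier of this type. We have to bound $|q\omega-p|$ from below.

\begin{nota}
\begin{itemize}
\item $C$ denotes constants that depend only on $S$ and $x$, and $\Lambda$ denotes numbers of the form $C^q$. Both may increase from one occurrence to the next.
\item For $j\geq0$ we set $d_j=x_{j+q}-p-x_j$. Then $|d_j|\leq Cq$.
\end{itemize}
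\end{nota}

Both $x$ and $x+d$ are equilibria with spacings bounded by $C$. Subtracting their equations, we get
\begin{equation}\label{Elin}
\alpha_jd_j=b_{j-1}d_{j-1}+b_jd_{j+1},
\end{equation}
where $|\alpha_j|\leq C$ and
$$b_j=-\int_0^1\partial_{12}S(x_j+td_j,\,x_{j+1}+td_{j+1})\,dt\in[1/C,C].$$

\subsection{The displacement cannot decrease quickly}

\begin{lemma}\label{Lslow}
For large $j$, the numbers $d_j$ are non-zero and have the same sign. Moreover
$$1/C\leq d_{j+1}/d_j\leq C\qquad{\rm and}\qquad b_{j+q}d_{j+q}\geq b_jd_j-\Lambda d_j^2.$$
\end{lemma}

\begin{proof}
Assume that $d_j\geq0\geq d_{j+1}$. Let $z$ be the configuration of type $(p,q)$ that coincides with $x$ at the times $j+1,\dots,j+q$. Then $z_j\geq x_j$ and $z_{j+q+1}\geq x_{j+q+1}$, so $z$ is a barrier. This is excluded, so $d_j\geq0$ implies $d_{j+1}>0$. This proves the first assertion, and \eqref{Elin} then gives the bounds on $d_{j+1}/d_j$.

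For the last inequality we renumber so that $j=0$. All the ratios $d_i/d_0$ with $0\leq i\leq q+1$ lie in $[1/\Lambda,\Lambda]$. The inequality is then obvious, with a larger $\Lambda$, if $|d_0|\geq1/\Lambda$. So we may assume that $\Lambda|d_0|$ is small.

We set $c_i=b_id_id_{i+1}>0$ and $\rho=b_qd_q/(b_0d_0)\in[1/\Lambda,\Lambda]$. We define $\theta_0,\dots,\theta_{q+1}$ by
$$\theta_0=1,\qquad c_i(\theta_i-\theta_{i+1})=J\,\Big(1+\frac iq(\rho-1)\Big)\quad(0\leq i\leq q),$$
where $J>0$ is chosen so that $\theta_q=0$. Then $J/d_0^2\in[1/\Lambda,\Lambda]$, and $e_i=\theta_id_i$ satisfies $|e_i|\leq\Lambda|d_0|$. We have $e_q=e_0-d_0$ and, by the choice of $\rho$, also $e_{q+1}=e_1-d_1$. So $z_i=x_i+e_i$ extends to a configuration of type $(p,q)$.

The coefficients of \eqref{Elin} differ from those of the derivative of $E_i$ at $x$ by $O(\Lambda|d_0|)$. For $1\leq i\leq q$, Taylor's formula and \eqref{Elin} give
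\begin{equation*}
\begin{split}
E_i(z)&=\alpha_ie_i-b_{i-1}e_{i-1}-b_ie_{i+1}+O(\Lambda d_0^2)\\
&=\frac{c_i(\theta_i-\theta_{i+1})-c_{i-1}(\theta_{i-1}-\theta_i)}{d_i}+O(\Lambda d_0^2)\\
&=\frac J{q\,b_0d_0d_i}\,(b_qd_q-b_0d_0)+O(\Lambda d_0^2).
\end{split}
\end{equation*}
The factor in front of $b_qd_q-b_0d_0$ is at least $1/\Lambda$. Since $z$ is not a barrier, one of the $E_i(z)$ is positive. Hence $b_qd_q-b_0d_0\geq-\Lambda d_0^2$.
\end{proof}

Let $\delta_i=|d_{iq}|$ and $P_i=b_{iq}\delta_i$. For large $i$, Lemma \ref{Lslow} gives $\delta_{i+1}/\delta_i\in[1/\Lambda,\Lambda]$ and
\begin{equation}\label{Eexp}
P_{i+1}\geq P_i\,e^{-\Lambda\delta_i}\quad{\rm if}\ d>0,\qquad P_i\geq P_{i+1}\,e^{-\Lambda\delta_i}\quad{\rm if}\ d<0.
\end{equation}

\subsection{The flux forces large displacements}
We set
$$\cA_i=\sum_{j=iq}^{(i+1)q-1}S(x_j-ip,\,x_{j+1}-ip).$$
The function $S(x,x')-\cF x$ is periodic and the spacings are bounded, so
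$$\cA_i=q\cF\,(x_{iq}-ip)+O(\Lambda).$$
The sum $\cA_{i+1}$ is obtained from $\cA_i$ by replacing $x$ with $x+d$. As $x$ is an equilibrium, Taylor's formula gives
$$\cA_{i+1}-\cA_i=y_{(i+1)q}\,d_{(i+1)q}-y_{iq}\,d_{iq}+O(\Lambda\delta_i^2),$$
where the momenta $y_j$ are bounded. We sum over a finite interval $I$ of large indices. Since the $d_{iq}$ have the same sign, we obtain a number $\Lambda_1$ of the form $C^q$ such that
$$\cF\sum_{i\in I}\delta_i\leq\Lambda_1+\Lambda_1\sum_{i\in I}\delta_i^2.$$
Let $\eta=\cF/(2\Lambda_1)$. If $\delta_i\leq\eta$ on $I$, we deduce
\begin{equation}\label{Erun}
\sum_{i\in I}\delta_i\leq2\Lambda_1/\cF.
\end{equation}

The inequality $\delta_i\leq\eta$ cannot hold for all large $i$. Otherwise $\sum\delta_i$ would converge, and the configurations $(x_{iq+j}-ip)_j$ would converge to an equilibrium of type $(p,q)$.

So every large index $i$ with $\delta_i\leq\eta$ belongs to a finite maximal interval $I$ of such indices, preceded and followed by indices where $\delta>\eta$. At both ends of $I$ we have $\delta\geq\eta/\Lambda$. Using \eqref{Eexp} from the appropriate end, together with \eqref{Erun}, we get $\delta_i\geq e^{-\Lambda}$ on $I$. This lower bound therefore holds for all large $i$, and
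$$|q\omega-p|=\lim_{n\to+\infty}\frac1n\sum_{i=0}^{n-1}\delta_i\geq\exp(-C^q).$$
This proves Theorem \ref{TLiou}. \qed

\begin{thebibliography}{WMWQ18}

\bibitem[AA90]{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, {\em Phys. D} 43 (1990), 199--219.

\bibitem[AL83]{AL} S. Aubry and P. Y. Le Daeron, The discrete Frenkel-Kontorova model and its extensions. I, {\em Phys. D} 8 (1983), 381--422.

\bibitem[Ang90]{Ang} S. B. Angenent, Monotone recurrence relations, their Birkhoff orbits and topological entropy, {\em Ergodic Theory Dynam. Systems} 10 (1990), 15--41.

\bibitem[BM98]{BM} C. Baesens and R. S. MacKay, Gradient dynamics of tilted Frenkel-Kontorova models, {\em Nonlinearity} 11 (1998), 949--964.

\bibitem[GG03]{GG} V. L. Ginzburg and B. Z. G\"urel, A $C^2$-smooth counterexample to the Hamiltonian Seifert conjecture in $\R^4$, {\em Ann. of Math.} 158 (2003), 953--976.

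\bibitem[Hal81]{Hal} G. R. Hall, A $C^\infty$ Denjoy counterexample, {\em Ergodic Theory Dynam. Systems} 1 (1981), 261--272.

\bibitem[Her83]{Her} M. R. Herman, {\em Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, Vol. 1, Ast\'erisque 103--104, 1983.

\bibitem[Kat82]{Kat} A. Katok, Some remarks on Birkhoff and Mather twist map theorems, {\em Ergodic Theory Dynam. Systems} 2 (1982), 185--194.

\bibitem[Kup96]{Kup} G. Kuperberg, A volume-preserving counterexample to the Seifert conjecture, {\em Comment. Math. Helv.} 71 (1996), 70--97.

\bibitem[Mac93]{MK} R. S. MacKay, {\em Renormalisation in area-preserving maps}, World Scientific, 1993.

\bibitem[Mat82]{Mat} J. N. Mather, Existence of quasi-periodic orbits for twist homeomorphisms of the annulus, {\em Topology} 21 (1982), 457--467.

\bibitem[QW18]{QW} W.-X. Qin and Y.-N. Wang, Invariant circles and depinning transition, {\em Ergodic Theory Dynam. Systems} 38 (2018), 761--787.

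\bibitem[Sch74]{Sch} P. A. Schweitzer, Counterexamples to the Seifert conjecture and opening closed leaves of foliations, {\em Ann. of Math.} 100 (1974), 386--400.

\bibitem[WMWQ18]{WMWQ} K. Wang, X.-Q. Miao, Y.-N. Wang and W.-X. Qin, Continuity of depinning force, {\em Adv. Math.} 335 (2018), 276--306.

\end{thebibliography}

\end{document}
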